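\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ab}{\mathcal{A}}
\DeclareMathOperator{\arccot}{arccot}

\title{The cut loci of surfaces of revolution and the Sinclair--Tanaka conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinclair and Tanaka conjectured in 2006 that if the Gaussian curvature of a
plane or a 2-sphere of revolution has $k$ intervals of monotonicity along a
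meridian, then every cut locus has at most $k$ endpoints. We show that the
conjecture holds only for $k=1$. If the curvature first increases and then
decreases, a cut locus can have any even number of endpoints, or uncountably
many. The number is unbounded even among real analytic convex surfaces. If the
curvature first decreases and then increases, every cut locus lies in the
opposite meridian.

We also determine all spaces which occur as cut loci on smooth 2-spheres of
revolution. Finally, we prove that Toponogov's comparison theorem fails for
every model surface having a cut point off the opposite meridian.
\end{abstract}

\section{Introduction}

The cut locus of a point on a real analytic 2-sphere is a finite tree, by a
theorem of Myers \cite{My}. On a smooth surface it is still locally a tree
(Hebda \cite{H}; see also \cite[Theorem 4.2.1]{SST}), but this tree can be
complicated. Every finite connected graph is a cut locus on some surface
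\cite{IV}, and the examples of Gluck and Singer \cite{GS} show that rotational
symmetry and positive curvature together do not force finiteness. One would
therefore like to know how far the profile of the curvature along a meridian
controls the cut loci of a surface of revolution. The question matters in
comparison geometry, where such surfaces serve as models provided that their
cut loci are simple \cite{IMS,ISU,KT,ST2}.

We write $C_p$ for the \emph{cut locus} of a point $p$, the set of points at
which geodesics from $p$ cease to be minimal. An \emph{endpoint} of $C_p$ is a
point of $C_p$ which is not interior to any arc in $C_p$. By a \emph{plane} or
a \emph{2-sphere of revolution} we mean a complete $C^\infty$ metric
$dr^2+m(r)^2d\theta^2$ on $\R^2$ or $\Sph^2$, written in geodesic polar
coordinates about a \emph{vertex}. Its Gaussian curvature is
$G(r)=-m''(r)/m(r)$. The words ``increasing'' and ``decreasing'' are used in
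the weak sense.

Tanaka \cite{T} proved that on a plane with $G$ decreasing, the cut locus of
each point of $\theta^{-1}(0)$ is empty or a subarc of $\theta^{-1}(\pi)$.
Planes with this property are called \emph{generalized von Mangoldt surfaces}
in \cite{TASY}. Sinclair and Tanaka \cite{ST2} proved that cut loci are arcs or
points on a 2-sphere of revolution which is symmetric about its equator and
whose curvature is monotone from a pole to the equator. On the basis of
numerical experiments, they had proposed the following general bound in
\cite{ST1}. We give it in the form in which it is recalled in \cite{TASY}.

\begin{conj}[Sinclair--Tanaka]
Suppose that a meridian of a plane or a 2-sphere of revolution can be divided
into $k$ intervals on each of which $G$ is monotone. Then no cut locus has more
than $k$ endpoints.
\end{conj}

Tanaka, Akamatsu, Sinclair and Yamaguchi \cite{ASTY,TASY} showed that cut loci
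may remain arcs however often $G$ oscillates. Theorem B and Theorem 6.1 of
\cite{TASY} also confirm the conjecture for certain surfaces with $k=2$. There
are two kinds of surfaces with $k=2$, and they turn out to behave in opposite
ways.

\begin{definition}
A plane or a 2-sphere of revolution is of \emph{ridge type} if, for some $r_0$,
the function $G$ is increasing for $r\le r_0$ and decreasing for $r\ge r_0$. It
is of \emph{valley type} if the same holds for $-G$.
\end{definition}

\begin{definition}
A \emph{dendrite} is a compact, connected, locally connected metrizable space
containing no simple closed curve. We call it \emph{tame} if the set of points
having no neighborhood homeomorphic to $\R$ is totally disconnected.
\end{definition}

Finite trees are tame. So is the infinite binary tree compactified by its ends,
whose endpoints form a Cantor set. Our main results are the following three
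theorems.

\begin{MTA}
Let $T$ be a tame dendrite and $o\in T$. Let $T^\sharp$ consist of two copies
of $T$ and an arc joining the two copies of $o$.
\begin{enumerate}
\item[(1)] Arbitrarily $C^\infty$-close to the unit sphere, there is a 2-sphere
of revolution of ridge type on which some cut locus is homeomorphic to
$T^\sharp$.
\item[(2)] There is a plane of revolution of ridge type on which some cut locus
has an open subset homeomorphic to $T\setminus\{o\}$.
\item[(3)] For every $N$, there is a real analytic 2-sphere of revolution such
that $G>0$, the derivative $G'$ has exactly one zero between the poles, and
some cut locus has at least $N$ endpoints.
\end{enumerate}
In particular, the conjecture is false for every $k\ge2$, on the plane and on
the sphere, and it remains false if the bound $k$ is replaced by any function
of $k$.
\end{MTA}

With no hypothesis on the curvature, the construction yields every cut locus
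that is possible on a sphere of revolution.

\begin{MTB}
A topological space is homeomorphic to the cut locus of a point on some
2-sphere of revolution if and only if it is a tame dendrite admitting a
continuous involution whose fixed point set is an arc or a point.
\end{MTB}

Here the identity counts as an involution. The third theorem gives the positive
part of the answer to the conjecture.

\begin{MTC}
Let $M$ be a 2-sphere of revolution of valley type, or a plane of revolution on
which $\max\{G,0\}$ is decreasing. Then the cut locus of each point of
$\theta^{-1}(0)$ is empty or a subarc, possibly a single point, of
$\theta^{-1}(\pi)$. In particular, the conjecture holds for $k=1$ and for all
surfaces of valley type.
\end{MTC}

\begin{remark}
Theorem C contains Tanaka's theorem. It also shows that the hypothesis (M.5)
can be dropped from \cite[Theorem B]{TASY}, and the hypotheses (A.1) and (A.3)
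from \cite[Theorem 6.1]{TASY}.
\end{remark}

\begin{remark}
The idea of steering the geodesics of a round sphere by a rotationally
symmetric change of metric is due to Gluck and Singer \cite{GS}. The new point
in Theorem A is that this can be done without making the curvature oscillate.
To first order, the derivative of the conjugate distance is an Abel transform
of $G'$, and this transform can vanish on an interval on which $G'$ has a
strict sign. A whole interval of geodesics then focuses at an endpoint of the
cut locus. Any tame dendrite can be grown from that endpoint by a perturbation
too small to change the sign pattern of $G'$.
\end{remark}

Sections 2 and 3 reduce the construction of cut loci to that of functions on
the circle. Theorems A, B and C are proved in Sections 4, 5 and 6. In the final
section we return to model surfaces and show that the usual hypothesis on their
cut loci is necessary for Toponogov's comparison theorem.

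\section{Prescribing a distance circle}

Let $p$ be a point of a complete smooth surface, and let $\gamma_\alpha$ be the
unit speed geodesic leaving $p$ in the direction $\alpha$. We use the following
standard facts (see \cite{SST}). The set of $\alpha$ for which $\gamma_\alpha$
has a cut point is open, and the cut point depends continuously on $\alpha$.
That point is conjugate to $p$ along $\gamma_\alpha$ or is reached by a second
minimal geodesic. Minimal geodesics from $p$ do not cross.

A \emph{cleave point} is a cut point reached by exactly two minimal geodesics,
along neither of which it is conjugate to $p$. We need the following known
result (see \cite{IT} and \cite[Theorem 2.2]{AG}).
\begin{description}
\item[(F)] Near a cleave point, $C_p$ is a smooth curve of cleave points. The
other points of $C_p$ form a set of one-dimensional Hausdorff measure zero.
\end{description}
Recall also that the endpoints of a dendrite are its non-separating points,
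that each component of the complement of a point contains an endpoint, and that
a dendrite with exactly two endpoints is an arc.

\begin{lemma}\label{lem:tame}
On a smooth 2-sphere, $C_p$ is a tame dendrite. Each endpoint of $C_p$ is
conjugate to $p$ along every minimal geodesic.
\end{lemma}

\begin{proof}
The set $C_p$ is a continuous image of the circle of directions, and its
complement is connected. Hence it is a dendrite. It is tame by (F), since a set
of one-dimensional measure zero is totally disconnected.

Let $Y$ be the set of directions whose cut point is $q$. Since minimal
geodesics do not cross, distinct complementary arcs of $Y$ have disjoint open
images in $C_p\setminus\{q\}$. If $q$ is an endpoint, then $Y$ is therefore a
point, an arc or the whole circle. In each case $q$ is conjugate to $p$ in
every direction of $Y$.
\end{proof}

Let $z\in[-1,1]$ be the height and $\theta$ the longitude on the unit sphere.
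Call a smooth function $h:[-1,1]\to(-1,\infty)$ \emph{admissible} if $h=0$ on
$[-1,1/2]$ and $h(1)=0$. As in \cite[Chapter 4]{Be}, put
\[
g_h=\frac{(1+h(z))^2}{1-z^2}\,dz^2+(1-z^2)\,d\theta^2 .
\]
This differs from the round metric by a smooth multiple of $dz^2$, so it is a
2-sphere of revolution. We take the north pole $z=1$ as its vertex. For $z>0$
its curvature is
\begin{equation}\label{eq:G}
G=\frac{d}{dw}\left(\frac{w}{(1+h)^2}\right),\qquad w=z^2 .
\end{equation}

Let $p$ and $p^*$ be the points of the equator with $\theta=0$ and
$\theta=\pi$. We measure $\alpha$ from $\partial/\partial\theta$ towards the
north, so that $\gamma_\alpha$ has Clairaut constant $\nu=\cos\alpha$. Put
$t_0=7\pi/8$. Let $y\in\R^2$ be the stereographic coordinate centered at $p^*$,
normalized so that $\gamma_\alpha(t_0)=(\cos\alpha,\sin\alpha)$ when $h=0$. The
reflection $\theta\mapsto-\theta$ becomes $y_1\mapsto-y_1$. The disc $|y|\le1$
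lies in the zone $|z|<1/2$, where $g_h$ is round.

From now on $h$ is $C^\infty$-small. Then $\exp_p$ embeds the closed disc of
radius $t_0$, so all $\gamma_\alpha$ are minimal up to time $t_0$. The distance
circle $\alpha\mapsto\gamma_\alpha(t_0)$ bounds a compact strictly convex
domain $D$ in the $y$-plane, close to the unit disc. Let
$\sigma_h:\Sph^1\to\R$ be the Euclidean support function of $D$. We write
points of $\Sph^1$ as $x=(x_1,x_2)=(\cos\beta,\sin\beta)$. The function
$\sigma_h$ is even in $x_1$ and equals $1$ for $x_2\le1/2$. Smooth functions on
$\Sph^1$ with these two properties will also be called \emph{admissible}.

The curve with support function $\sigma$ has radius of curvature
$\rho=\sigma+\sigma''$, where primes denote $d/d\beta$. If an affine function
$\ell(x)=c+\langle a,x\rangle$ is tangent to $\sigma$ at $\beta_0$, then
\begin{equation}\label{eq:osc}
(\sigma-\ell)(\beta)=\int_{\beta_0}^{\beta}(\rho(t)-c)\sin(\beta-t)\,dt .
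\end{equation}

\begin{definition}
Let $\sigma$ be a smooth function on $\Sph^1$. We write $x\sim_\sigma x'$ if
$x=x'$, or if some affine function $\ell$ satisfies $\ell\le\sigma$ on $\Sph^1$
with equality at $x$ and $x'$. The quotient space is denoted by $X(\sigma)$.
\end{definition}

This is an equivalence relation. Indeed, the affine functions tangent to
$\sigma$ at $x$ form an increasing family
$\ell_0+t(1-\langle x,\cdot\rangle)$, and among those lying below $\sigma$ only
the largest can touch $\sigma$ elsewhere. The relation does not change when
$\sigma$ is multiplied by a positive constant or an affine function is added to
it.

\begin{lemma}\label{lem:quot}
The cut locus of $p$ for $g_h$ is homeomorphic to $X(\sigma_h)$.
\end{lemma}

\begin{proof}
For $q\in D$ we have $d(p,q)=t_0+d(\partial D,q)$. Hence two geodesics from $p$
have the same cut point exactly when their points on $\partial D$ lie on a
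closed spherical disc contained in $D$. Such discs are Euclidean discs in the
coordinate $y$. The disc with center $a$ and radius $c$ has support function
$\ell=c+\langle a,\cdot\rangle$. It lies in $D$ if and only if
$\ell\le\sigma_h$, and it then touches $\partial D$ at the points whose outer
normals $x$ satisfy $\ell(x)=\sigma_h(x)$. Moreover, an affine function
touching $\sigma_h$ from below at two points has $c>0$, by \eqref{eq:osc} and
$\rho>0$. Thus the fibers of the continuous surjection $\Sph^1\to C_p$ are the
classes of $\sim_{\sigma_h}$.
\end{proof}

For smooth functions $u$ on $[0,1]$ vanishing near $0$, we use the Abel
operator
\[
(\Ab u)(A)=\int_0^A\frac{u(w)}{\sqrt{A-w}}\,dw .
\]
It commutes with differentiation and satisfies
$(\Ab\Ab u)(A)=\pi\int_0^Au(w)\,dw$. Below, $O(\ve^2)$ is meant in every $C^k$
norm.

\begin{lemma}\label{lem:real}
Let $\sigma_\ve$ be a smooth family of admissible functions on $\Sph^1$ with
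$\sigma_0=1$. For small $|\ve|$ there is a smooth family of admissible
functions $h_\ve$ with $h_0=0$ and $\sigma_{h_\ve}=\sigma_\ve$. If $\hat h_\ve$
is another smooth admissible family with $\hat h_0=0$, and
$\hat\sigma_\ve=\sigma_{\hat h_\ve}$, then the following hold.
\begin{enumerate}
\item[(1)] If $\sigma_\ve-\hat\sigma_\ve=O(\ve^2)$, then
$h_\ve-\hat h_\ve=O(\ve^2)$.
\item[(2)] If $1/2<z_1<z_2<1$ and $\sigma_\ve=\hat\sigma_\ve$ for $x_2\le z_2$,
then $h_\ve=\hat h_\ve$ on $[-1,z_1]$ for small $|\ve|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the curve with support function $\sigma_\ve$. From each of its points
with outer normal $x$, $x_2\ge1/4$, issue the inward normal great circle at
time $t_0$. Its Clairaut constant $\nu$ equals $x_1+O(\ve)$ and can be used as
a parameter. It crosses the equator southwards near $p^*$, at a time
$\pi+L(\nu)$ and a longitude $\pi+\varphi(\nu)$. The function $L$ is even and
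$\varphi$ is odd. Both vanish for $\nu^2\ge3/4$, and we extend them by zero to
$[-1,1]$. The first variation formula gives $L'=\nu\varphi'$. Hence
$S=L-\nu\varphi$ determines both of them:
\[
\varphi=-\frac{dS}{d\nu},\qquad L=S-\nu\frac{dS}{d\nu}.
\]
By following the great circles back to time $t_0$, we see that $S$ determines
the curve. Since $S$ is even, it is a smooth function of $A=1-\nu^2\in[0,1]$
and $\ve$ \cite{Wh}. It vanishes for $A\le1/4$.

On the other hand, a geodesic of $g_h$ satisfies $\dot\theta=\nu/(1-z^2)$ and
$(1+h)^2\dot z^2=A-z^2$. Subtracting the round case, we find that the data of
the curve with support function $\sigma_h$ are
\[
L=2\int_0^{\sqrt A}\frac{h\,dz}{\sqrt{A-z^2}},\qquad
\varphi=2\int_0^{\sqrt A}\frac{\nu h\,dz}{(1-z^2)\sqrt{A-z^2}},
\]
and therefore
\[
S=\int_0^A u(w)\sqrt{A-w}\,dw,\qquad u(w)=\frac{h(\sqrt w)}{(1-w)\sqrt w}.
\]
This says that $dS/dA=\frac12\Ab u$, which is equivalent to
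\begin{equation}\label{eq:inv}
h(z)=\frac2\pi\,z(1-z^2)\,\Bigl(\Ab\frac{d^2S}{dA^2}\Bigr)(z^2),
\qquad 0\le z\le1 .
\end{equation}
Define $h_\ve$ by \eqref{eq:inv} from the function $S$ of $\sigma_\ve$, and by
zero for $z\le0$. It is admissible and smooth in $(z,\ve)$. Since $S$
determines the curve, $\sigma_{h_\ve}=\sigma_\ve$.

The same procedure applied to $\hat\sigma_\ve$ returns $\hat h_\ve$. By the
chain rule, $\partial_\ve S|_{\ve=0}$ depends only on
$\partial_\ve\sigma_\ve|_{\ve=0}$. As \eqref{eq:inv} is linear, this gives (1).
In case (2) the two functions $S$ agree for $A\le z_1^2$, and \eqref{eq:inv}
uses $S$ only on $[0,z^2]$.
\end{proof}

Let $J=J(t,\alpha)$ solve $J_{tt}+G(\gamma_\alpha(t))J=0$ with $J=0$ and
$J_t=1$ at $t=0$. Let $t_c(\alpha)$ be its first positive zero, which is close
to $\pi$.

\begin{lemma}\label{lem:sign}
At the point $\gamma_\alpha(t_0)$ of $\partial D$,
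\begin{equation}\label{eq:sign}
\rho'=-\mu\int_0^{t_c}\frac{dG}{dz}\;
\frac{\partial z(\gamma_\alpha(t))}{\partial\alpha}\;J^2\,dt ,
\end{equation}
where $\mu$ is positive and depends smoothly on $\alpha$ and on the parameter
of any smooth family of functions $h$. Moreover,
$\partial z(\gamma_\alpha(t))/\partial\alpha>0$ for $0<\alpha<\pi/2$ and
$0<t<t_c$.
\end{lemma}

\begin{proof}
Differentiate the Jacobi equation in $\alpha$, multiply by $J$ and integrate.
Since $J_\alpha=-J_t\,dt_c/d\alpha$ at $t=t_c$, we obtain
\[
J_t(t_c)^2\,\frac{dt_c}{d\alpha}
=-\int_0^{t_c}\frac{\partial G(\gamma_\alpha(t))}{\partial\alpha}\,J^2\,dt .
\]
The metric is round along $\gamma_\alpha|_{[t_0,t_c]}$, so $\partial D$ has
geodesic curvature $\cot(t_c-t_0)$. The round metric is $\psi^{-2}|dy|^2$,
where $\psi=c_0+c_1|y|^2$ with positive constants $c_0,c_1$. Thus the geodesic
curvature also equals $\psi/\rho-\langle\nabla\psi,x\rangle$. The Hessian of
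$\psi$ is a multiple of the identity, so the derivative of this expression in
$\beta$ is $-\psi\rho'/\rho^2$. Since $d\beta/d\alpha>0$, we get
\eqref{eq:sign}.

Finally, $\partial\gamma_\alpha/\partial\alpha$ is $J$ times a unit normal
vector whose northward component is $\nu/\sqrt{1-z^2}$. This gives the last
claim.
\end{proof}

\section{Tame dendrites}

\begin{lemma}\label{lem:dend}
Let $T$ be a tame dendrite, $o\in T$, and $I\subset\Sph^1$ an open arc shorter
than a half circle. There is a smooth function $\tau\ge0$ with support in $I$
such that $X(\tau)$ is homeomorphic to $T$, and the zero set of $\tau$ is the
class corresponding to $o$.

Suppose in addition that $T$ has an involution $\iota$ whose fixed point set is
$\{o\}$ or an arc with end $o$, and that $I$ is invariant under
$x_1\mapsto-x_1$. Then $\tau$ can be chosen even in $x_1$.
\end{lemma}

\begin{proof}
Remove from $T$ the point $o$ and all points having no neighborhood
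homeomorphic to $\R$. What remains is a countable disjoint union of open arcs.
We call them edges and denote the set of edges by $E$. For $e\in E$, choose a
continuous function $s_e:T\to[0,1]$ which maps $e$ homeomorphically onto
$(0,1)$, equals $0$ on the component of $T\setminus e$ containing $o$, and
equals $1$ on the other component. Since $T$ is tame, every arc in $T$ contains
a subarc of an edge. Hence $s=(s_e):T\to[0,1]^E$ is an embedding. Write $e<e'$
if $s_e=1$ on $e'$.

A \emph{branch} at $v\in T$ is a component of $T\setminus\{v\}$ not containing
$o$. Fix a linear order on the branches at each point. Attach two symbols
$e^-\prec e^+$ to each edge, and order all the symbols as follows. If $e<e'$,
put $e^-\prec e'^-\prec e'^+\prec e^+$. If $e$ and $e'$ are incomparable, they
lie in different branches at the point where the arcs from $o$ to them part.
Put both symbols of the edge in the earlier branch before both symbols of the
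other edge. For finitely many edges, this is the order in which a walk around a
finite planar tree passes their two sides. So $\prec$ is a linear order.

We assign to the symbols pairwise disjoint closed arcs $I(e^\pm)$, lying in
this order in a fixed open arc whose closure is in $I$, so that $I(e^-)$ and
$I(e^+)$ have equal length. This is done one edge at a time, by placing two
short arcs in the gaps left so far. There are then $n_e\in\Sph^1$ and
$a_e<b_e$ such that
\[
I(e^-)\cup I(e^+)=\{x\in\Sph^1\,;\ a_e\le\langle n_e,x\rangle\le b_e\},
\]
where $n_e$ is the midpoint of the subarc of $I$ between the two arcs. The
pairs of arcs do not interlace. Hence the strips
$a_e\le\langle n_e,x\rangle\le b_e$ are pairwise disjoint in the closed unit
disc.

Choose a smooth function $\Phi_e$ on $\R$ with $\Phi_e=0$ on $(-\infty,a_e]$,
$\Phi_e''>0$ on $(a_e,b_e)$, and $\Phi_e'=1$ on $[b_e,\infty)$. On the closed
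unit disc put
\[
\Phi(x)=\sum_{e\in E}c_e\,\Phi_e(\langle n_e,x\rangle),\qquad
t_e(x)=\Phi_e'(\langle n_e,x\rangle),
\]
where the constants $c_e>0$ are so small that the series converges in
$C^\infty$. Let $\tau=\Phi|_{\Sph^1}$ and $t=(t_e):\Sph^1\to[0,1]^E$.

The function $\Phi$ is convex, and its Hessian has rank at most one everywhere.
If an affine function $\ell$ satisfies $\ell\le\tau$ on $\Sph^1$, then
$\ell\le\Phi$ on the disc. Otherwise, for small $\eta>0$, the function
$\Phi-\ell+\eta(1-|x|^2)$ would have an interior minimum, and the Hessian of
$\Phi$ would be positive definite there. It follows that $x\sim_\tau x'$ if and
only if $\Phi$ is affine on the chord $xx'$. By convexity, this holds if and
only if every summand is affine on the chord, that is, if and only if
$t(x)=t(x')$. Thus $X(\tau)$ is homeomorphic to $t(\Sph^1)$, and the zero set
of $\tau$ is $t^{-1}(0)$.

Since $s(o)=0$, it remains to show that $t(\Sph^1)=s(T)$. Both sets are
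compact, so it suffices to compare their projections to $[0,1]^{E_0}$ for
finite $E_0\subset E$. At a point of either set, the edges of $E_0$ with
positive coordinate form a chain for $<$. If $e$ is the largest of them, then
the coordinate of each $e'<e$ equals $1$, and the coordinates of the remaining
edges $e'\ne e$ of $E_0$ vanish. Conversely, every vector of this form is
attained by $s$ on the closure of $e$, and by $t$ on $I(e^-)$. The zero vector
is also attained by both. Hence the projections agree.

For the last statement, note that an $\iota$-invariant branch at a fixed point
$v$ contains fixed points. Indeed, for $q$ in the branch, the common initial
part of the arcs from $v$ to $q$ and to $\iota(q)$ is fixed. By the assumption
on $o$, there is at most one such branch at $v$. We can therefore choose the
orders of the branches so that $\iota$ reverses them. Then
$e^\pm\mapsto\iota(e)^\mp$ reverses $\prec$ and fixes no symbol. So the arcs
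$I(e^\pm)$, the functions $\Phi_e$ and the constants $c_e$ can be chosen
symmetrically, one orbit of edges at a time.
\end{proof}

The next lemma is a version of the domain decomposition used for medial axes in
\cite{CCM}.

\begin{lemma}\label{lem:glue}
Let $\sigma,\tau\ge0$ be smooth functions on $\Sph^1$. Suppose that $\sigma$
vanishes on a closed arc $I$ and that $\tau$ has support in the interior of
$I$. Then $X(\sigma+\tau)$ is obtained from $X(\sigma)$ and $X(\tau)$ by
identifying the two points represented by their zero sets.
\end{lemma}

\begin{proof}
The zero set of each of $\sigma$, $\tau$, $\sigma+\tau$ is a single class.
Indeed, an affine function touching from below at a zero $x$ is a multiple of
$1-\langle x,\cdot\rangle$, and the multiple cannot be positive since there are
other zeros.

We claim that $x\sim_{\sigma+\tau}x'$ if and only if $x\sim_\sigma x'$ and
$x\sim_\tau x'$. This is clear when $x$ or $x'$ is a zero of $\sigma+\tau$.
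Suppose that neither is, and that $\sigma(x)>0$. If $\ell\le\sigma+\tau$
touches at $x$ and $x'$, then the arc $\{\ell>0\}$ contains both points and
avoids the ends of $I$. So it is disjoint from $I$. Hence $\ell\le\sigma$ and
$\tau(x)=\tau(x')=0$. Conversely, if $\ell\le\sigma$ touches at $x$ and $x'$,
then $\sigma(x')>0$, so $\ell$ also touches $\sigma+\tau$ at both points. The
case $\tau(x)>0$ is treated in the same way.

Thus $X(\sigma+\tau)$ embeds in $X(\sigma)\times X(\tau)$. Since
$\sigma\tau=0$, its image is the stated one-point union.
\end{proof}

\section{Proof of Theorem A}

We first solve the linearized problem.

\begin{lemma}\label{lem:f}
There are a smooth function $f$ on $[0,1]$ and a number $w_*\in(1/4,1/2)$ with
the following properties.
\begin{enumerate}
\item[(a)] $f=0$ on $[0,1/4]$, and $\int_0^1f(w)\,dw=0$.
\item[(b)] $f'>0$ on $(1/4,w_*)$, $f'<0$ on $(w_*,1]$, and $f''(w_*)<0$.
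\item[(c)] The function $F(A)=\int_0^\pi f'(A\sin^2t)\sin^4t\,dt$ is positive
on $(1/4,1/2)$, zero on $[1/2,3/4]$, and negative on $(3/4,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b(w)=\exp\bigl(-\frac1{w-1/4}-\frac1{1/2-w}\bigr)$ on $(1/4,1/2)$, and
$b=0$ elsewhere on $\R$. The function $B=b'/b$ is strictly decreasing on
$(1/4,1/2)$. Put $u=\pi^{-1}\Ab b'$, so that $\Ab u=b$. Integration by parts
gives
\[
u(w)=\frac1{2\pi}\int_0^\infty\bigl(b(w)-b(w-s)\bigr)s^{-3/2}\,ds .
\]
Hence $u>0$ just to the right of $1/4$, and $u<0$ on $[1/2,1]$. For
$w\in(1/4,1/2)$, the same formula yields
\[
u'(w)-B(w)u(w)=\frac1{2\pi}\int_0^{w-1/4}
\bigl(B(w)-B(w-s)\bigr)\,b(w-s)\,s^{-3/2}\,ds<0 .
\]
So $u'<0$ at every zero of $u$ in $(1/4,1/2)$, and there is exactly one such
zero $w_*$.

Differentiating the elementary formula
\[
\int_w^1\frac{dA}{(A+t)\sqrt{(1-A)(A-w)}}=\frac{\pi}{\sqrt{(1+t)(w+t)}}
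\]
at $t=0$, and using $(1-A)/A^2=A^{-2}-A^{-1}$, we get
\[
\int_w^1\frac{\sqrt{1-A}}{A^2\sqrt{A-w}}\,dA=\frac\pi2\,(1-w)\,w^{-3/2}.
\]
By Fubini's theorem,
\begin{equation}\label{eq:pos}
\int_0^1(1-w)\,w^{-3/2}u(w)\,dw
=\frac2\pi\int_0^1\frac{\sqrt{1-A}}{A^2}\,b(A)\,dA>0 .
\end{equation}

Choose a smooth function $v$ which is zero on $[0,3/4]$ and positive on
$(3/4,1]$. Define $f$ by $f(0)=0$ and $f'=w^{-3/2}(u-\lambda v)$. By
\eqref{eq:pos}, we can choose $\lambda>0$ so that
$\int_0^1f\,dw=\int_0^1(1-w)f'\,dw=0$. Then (a) and (b) hold. The substitution
$w=A\sin^2t$ gives
\[
A^2F(A)=\Ab(w^{3/2}f')(A)=b(A)-\lambda\,(\Ab v)(A),
\]
which proves (c).
\end{proof}

Define $\hat h_\ve$ to be zero for $z\le0$, and for $z>0$ by
\[
(1+\hat h_\ve(z))^{-2}=1+\frac{\ve}{z^2}\int_0^{z^2}f(w)\,dw .
\]
It is admissible by (a). By \eqref{eq:G}, the corresponding curvature is
$1+\ve f(z^2)$ for $z\ge0$. Put $\hat\sigma_\ve=\sigma_{\hat h_\ve}$ and
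$\dot\sigma=\partial_\ve\hat\sigma_\ve|_{\ve=0}$.

The next step turns the first order focusing in (c) into exact focusing. Fix
numbers $1/2<z_1<z_2<z_3<\sqrt{w_*}$, and a smooth function $\chi$ of $x_2$
which equals $1$ for $x_2\le z_2$ and $0$ for $x_2\ge z_3$. Put
\[
\bar\sigma_\ve=\chi\,\hat\sigma_\ve+(1-\chi)(1+\ve\dot\sigma).
\]
This is a smooth admissible family, and
$\bar\sigma_\ve-\hat\sigma_\ve=O(\ve^2)$. Let $I_+$ be the arc
$\pi/4\le\beta\le\pi/3$, and let $I_-$ be its image under $x_1\mapsto-x_1$.

\begin{proposition}\label{prop:base}
For small $\ve>0$, the space $X(\bar\sigma_\ve)$ is an arc, and its two
endpoints are the classes $I_+$ and $I_-$.
\end{proposition}

\begin{proof}
Let $\rho=\bar\sigma_\ve+\bar\sigma_\ve''$. We claim that $\rho$ is constant on
$[-\pi/2,\pi/6]$, strictly decreasing on $[\pi/6,\pi/4]$, constant on
$[\pi/4,\pi/3]$, and strictly increasing on $[\pi/3,\pi/2]$. The first
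assertion holds by admissibility.

On the round sphere, $J=\sin t$ and $z(\gamma_\alpha(t))=\sin\alpha\sin t$.
Differentiating \eqref{eq:sign} for the family $\hat h_\ve$ at $\ve=0$, we find
\[
(\dot\sigma+\dot\sigma'')'(\beta)=-\mu_0\sin2\beta\;F(\sin^2\beta),
\qquad 0<\beta<\pi/2,
\]
with $\mu_0>0$. Where $x_2\ge z_3$, we have $\bar\sigma_\ve=1+\ve\dot\sigma$
exactly, and the claim follows from (c). Where $z_2\le x_2\le z_3$, the
function $F(x_2^2)$ has a positive lower bound, so the error $O(\ve^2)$ does
not affect the sign of $\rho'$. Where $1/2<x_2\le z_2$, we have
$\bar\sigma_\ve=\hat\sigma_\ve$. The corresponding geodesics have maximal
height in $(1/2,\sqrt{w_*})$. Along them $dG/dz\ge0$, with strict inequality
where $z>1/2$. Hence Lemma \ref{lem:sign} gives $\rho'<0$ there for $x_1>0$.
This proves the claim.

By Lemmas \ref{lem:quot} and \ref{lem:real}, the space $X(\bar\sigma_\ve)$ is a
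cut locus on a 2-sphere. It is not a point, since $\rho$ is not constant. So it
has at least two endpoints. Let $\beta_0$ belong to the class of an endpoint.
By Lemma \ref{lem:tame}, the osculating disc at the corresponding point of
$\partial D$ lies in $D$. Thus the affine function $\ell$ tangent at $\beta_0$
with $c=\rho(\beta_0)$ satisfies $\ell\le\bar\sigma_\ve$.

Let $Y$ be the largest arc containing $\beta_0$, possibly a point, on which
$\rho=c$. By \eqref{eq:osc}, $\ell=\bar\sigma_\ve$ on $Y$, and $\rho$ cannot be
less than $c$ immediately beyond either end of $Y$. By the claim and by
symmetry, $Y$ is $I_+$ or $I_-$. Then \eqref{eq:osc} shows that
$\ell<\bar\sigma_\ve$ off $Y$, so $Y$ is the whole class. Therefore there are
exactly two endpoints, and $X(\bar\sigma_\ve)$ is an arc.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) Apply Lemma \ref{lem:dend} to $(T,o)$ and the interior of $I_+$. Call the
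resulting function $\tau_+$, and put $\tau_-(x_1,x_2)=\tau_+(-x_1,x_2)$.
Consider the smooth admissible family
\[
\sigma_\ve=\bar\sigma_\ve+\ve^2(\tau_++\tau_-),
\]
and let $h_\ve$ be given by Lemma \ref{lem:real}. Let $\ve>0$ be small. By
Proposition \ref{prop:base}, there are affine functions
$\ell_\pm\le\bar\sigma_\ve$ with contact sets $I_\pm$. Apply Lemma
\ref{lem:glue} to $\bar\sigma_\ve-\ell_+$ and $\ve^2\tau_+$, and then to
$\bar\sigma_\ve+\ve^2\tau_+-\ell_-$ and $\ve^2\tau_-$. This shows that
$X(\sigma_\ve)$ is homeomorphic to $T^\sharp$. By Lemma \ref{lem:quot}, so is
the cut locus of $p$ for $g_{h_\ve}$.

We have $\sigma_\ve=\hat\sigma_\ve$ for $x_2\le z_2$, and
$\sigma_\ve-\hat\sigma_\ve=O(\ve^2)$. By Lemma \ref{lem:real} and \eqref{eq:G},
the curvature of $g_{h_\ve}$ on the northern hemisphere satisfies
\[
G=1+\ve f(w)\quad\text{on }[0,z_1^2],\qquad
G=1+\ve f(w)+O(\ve^2)\quad\text{on }[z_1^2,1].
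\]
By (b), the only zero of $f'$ in $[z_1^2,1]$ is the simple interior zero $w_*$.
Hence $dG/dw$ has exactly one zero in this interval, where it changes from
positive to negative. Also $dG/dw\ge0$ on $[0,z_1^2]$, and $G=1$ on the
southern hemisphere. So $g_{h_\ve}$ is of ridge type. It tends to the round
metric as $\ve\to0$.

\medskip
(2) Write the metric of (1) as $dr^2+m(r)^2d\theta^2$, $0\le r\le R$. Let $r_1$
correspond to $z=-1/2$, so that $m(r_1)=\sqrt3/2$ and $m'(r_1)=-1/2$. Choose a
smooth function $\tilde G$ on $[0,\infty)$ which equals $G$ on $[0,r_1]$,
decreases from $1$ to $-1$ on $[r_1,r_1+\delta]$, and equals $-1$ afterwards.
Let $\tilde m$ solve $\tilde m''+\tilde G\tilde m=0$ and agree with $m$ on
$[0,r_1]$. For small $\delta$, both $\tilde m$ and $\tilde m+\tilde m'$ are
positive on $[r_1,r_1+\delta]$, so $\tilde m>0$ on $(0,\infty)$. We obtain a
plane of revolution of ridge type. By Sturm comparison, $\tilde m\ge m$ on
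$[0,R]$. Hence the map $(r,\theta)\mapsto(\min\{r,R\},\theta)$ from the plane
to the sphere is $1$-Lipschitz. It preserves the Riemannian metric on
$\{r<r_1\}$.

Let $W$ be the open set of directions at $p$ corresponding to $\{\tau_+>0\}$.
On the sphere, the cut points in these directions form a set $U$ homeomorphic
to $T\setminus\{o\}$. All minimal geodesics from $p$ to a point $q\in U$ have
directions in $W$ and lie in $\{r<r_1\}$. They are therefore minimal on the
plane, and they are the only minimal geodesics to $q$ there. The point $q$ is
still conjugate to $p$ or reached by two of them, so it is still a cut point.
Minimal geodesics to points near $q$ have directions in $W$. Hence $U$ is open
in the cut locus of $p$ on the plane.

\medskip
(3) Take the metric of (1) for a finite tree $T$ such that $T^\sharp$ has at
least $N$ endpoints. Near each of $N$ endpoints of $C_p$, choose a cleave point
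on the terminal edge. The pairs of directions of these cleave points bound $N$
disjoint closed arcs of directions. Near a cleave point, $C_p$ is the set where
two smooth length functions with different gradients agree, and all other
geodesics are longer by a definite amount. So the $N$ cleave points and the
disjoint arcs persist under small perturbations of the metric. The interior of
each arc is mapped onto a component of the complement of its cleave point in
the cut locus. These components are disjoint, and each contains an endpoint.
Thus $C_p$ has at least $N$ endpoints for every nearby metric.

It remains to approximate. Use the coordinate $\xi=\int m\,dr$, normalized to
range over an interval $[-c,c]$. The metric becomes
$d\xi^2/P+P\,d\theta^2$, with $P=m^2$ and $G=-P_{\xi\xi}/2$. A function
$G(\xi)$ comes from a function $P$ satisfying the closing conditions
$P(\pm c)=0$, $P_\xi(\pm c)=\mp2$ if and only if
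\begin{equation}\label{eq:close}
\int_{-c}^cG\,d\xi=2,\qquad\int_{-c}^c(c^2-\xi^2)\,G_\xi\,d\xi=0 .
\end{equation}
In our case $G_\xi=(\xi_0-\xi)\kappa(\xi)$ with $\kappa\ge0$ smooth.
Approximate $\kappa$ in $C^\infty$ by a polynomial which is positive on
$[-c,c]$. Adjust $\xi_0$ to restore the second condition in \eqref{eq:close},
and then the additive constant in $G$ to restore the first. Both adjustments
are small. The new function $P$ is a polynomial, so the new metric is real
analytic. It is close to the old one, its curvature is positive, and $G_\xi$
has exactly one zero.
\end{proof}

\section{Proof of Theorem B}

Let $p\in\theta^{-1}(0)$ be a point on a 2-sphere of revolution. By Lemma
\ref{lem:tame}, $C_p$ is a tame dendrite. The reflection $\theta\mapsto-\theta$
restricts to an involution of $C_p$. Its fixed point set $\Lambda$ is the
intersection of $C_p$ with the circle fixed by the reflection. It is nonempty,
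because $C_p$ is connected and symmetric. The unique arc of $C_p$ between two
points of $\Lambda$ is invariant and has fixed ends, so it is fixed pointwise.
Thus $\Lambda$ is a closed connected subset of a circle which misses $p$. Hence
it is an arc or a point.

Conversely, let $T$ be a tame dendrite with such an involution. Let $o$ be an
end of the fixed arc, or the unique fixed point. Lemma \ref{lem:dend}, with
$I=\{x_2>1/2\}$, gives a function $\tau$ which is even in $x_1$ and for which
$X(\tau)$ is homeomorphic to $T$. The family $1+\ve\tau$ is admissible, and
$X(1+\ve\tau)=X(\tau)$ for $\ve>0$. By Lemmas \ref{lem:quot} and
\ref{lem:real}, $T$ is homeomorphic to a cut locus on a 2-sphere of revolution.
\qed

\begin{remark}
It follows in the same way that the cut loci on arbitrary smooth 2-spheres are,
up to homeomorphism, exactly the tame dendrites. Take the spherical domain $D$
with support function $1+\ve\tau$, with no symmetry imposed, and cap it off as
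in \cite{We}. That is, write the metric on an outer collar of
$\partial D=\{t=t_0\}$ as $dt^2+j(t,\beta)^2d\beta^2$, and extend $j$ to a
positive smooth function for $0<t\le t_0$ which equals $t$ near $t=0$. The
proof of Lemma \ref{lem:quot} applies to the point $t=0$.
\end{remark}

\section{Sufficient conditions for a simple cut locus}

Put $Q=m'^2-mm''=m'^2+m^2G$. Then $Q=1$ at each pole, and
\begin{equation}\label{eq:Q}
Q'=m^2G'.
\end{equation}
This function is familiar from the stability theory of parallels in the
isoperimetric problem \cite{R}.

\begin{lemma}\label{lem:sep}
Under the hypotheses of Theorem C, the angle $\theta$ changes by at least $\pi$
between two conjugate points on a geodesic with Clairaut constant $\nu>0$.
\end{lemma}

\begin{proof}
Let $J$ solve the Jacobi equation along the geodesic and be positive between
two consecutive zeros. With $s$ the arc length, we have
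\[
\theta_s=\nu/m^2,\qquad r_s^2=1-\nu^2/m^2,\qquad r_{ss}=\nu^2m'/m^3 .
\]
We use $\theta$ as a real parameter and denote the two zeros by
$\theta_0<\theta_3$. For $y=J/m$, the Jacobi equation becomes
$y_{\theta\theta}+Qy=0$. Thus $v=-y_\theta/y$ satisfies $v_\theta=Q+v^2$. Put
$\Psi=\theta+\arccot v$, where $\arccot$ takes values in $(0,\pi)$. Then
\[
\Psi(\theta_0)=\theta_0+\pi,\qquad\Psi(\theta_3)=\theta_3,\qquad
\Psi_\theta=\frac{1-Q}{1+v^2},
\]
the first two values being limits. This proves the lemma whenever $Q\le1$. On a
sphere of valley type, $Q\le1$ by \eqref{eq:Q}.

Now consider the plane. Let $r_0=\inf\{r\,;\,G(r)\le0\}$. The segment must meet
$\{G>0\}$, so $r_0>0$. By \eqref{eq:Q}, we have $m'^2\le Q\le1$ for $r\le r_0$,
and we may assume that $r_0<\infty$. For $r\ge r_0$, we have $G\le0$, so $m'$
is increasing and $Q\le m'^2$. Hence $Q\le1$ for $r\le r_1$, where
$r_1=\sup\{r\ge r_0\,;\,m'(r)\le1\}$. We may assume that $r_1<\infty$, so that
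$m'(r_1)=1$.

Since $r_{ss}>0$ where $r\ge r_1$, the part of the segment in $\{r\le r_1\}$ is
an interval $[\theta_1,\theta_2]$. On it $\Psi$ is increasing. We will show
that $\Psi(\theta_2)\le\theta_3$. The same inequality for the reversed geodesic
reads $\Psi(\theta_1)\ge\theta_0+\pi$, and the lemma follows.

Suppose that $\theta_2<\theta_3$. On $[\theta_2,\theta_3)$, put $b=m'\ge1$,
$\kappa=mm''\ge0$ and $\lambda=r_\theta/m\ge0$. There $J$ is positive and
convex in $s$, and it vanishes at the end. So $J_\theta<0$, which means that
$v>b\lambda$. Define $\omega\in(0,\pi/2)$ by $\cot\omega=v/b>\lambda$. Using
$b_\theta=\kappa\lambda$ and $v_\theta=b^2-\kappa+v^2$, we get
\[
\frac{d}{d\theta}\Bigl(\theta+\frac\omega b\Bigr)
=\frac{\kappa}{b^2}\bigl(\sin^2\omega-\lambda(\omega-\sin\omega\cos\omega)\bigr)
\ge\frac{\kappa}{b^2}(1-\omega\cot\omega)\ge0 .
\]
The function $\theta+\omega/b$ equals $\Psi(\theta_2)$ at $\theta_2$, where
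$b=1$, and it tends to $\theta_3$ at $\theta_3$. Hence
$\Psi(\theta_2)\le\theta_3$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p\in\theta^{-1}(0)$ be different from the poles, and put
$H=\{0<\theta<\pi\}$. By reflection, minimal geodesics from $p$ to points of
$H$ stay in $H\cup\{p\}$. By Lemma \ref{lem:sep}, no point of $H$ is conjugate
to $p$ along a minimal geodesic.

Suppose that $C_p$ meets $H$. We argue as in \cite{ST2}. There are two minimal
geodesics bounding a compact disc in $H\cup\{p\}$. The geodesic bisecting their
angle at $p$ has its cut point in this disc. A second minimal geodesic in the
disc reaches that point, and the new pair makes at most half the angle.
Iterating, we obtain pairs of distinct vectors with the same image under
$\exp_p$ which converge to a single vector. Its image is a cut point in $H$
which is conjugate to $p$ along a minimal geodesic. This is a contradiction.

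The closed meridian through $p$ contains no cut point, so
$C_p\subset\theta^{-1}(\pi)$. On the sphere, $C_p$ is connected, so it is an
arc or a point. On the plane, let $q\in C_p$. The geodesic from $p$ through the
vertex is not minimal beyond $q$. So each point of $\theta^{-1}(\pi)$ beyond
$q$ is reached by a minimal geodesic and its distinct mirror image. Hence $C_p$
is empty or a ray.

Finally, a sphere with monotone $G$ is round, by \eqref{eq:Q}. If $G$ is
increasing on an interval $[r_0,\infty)$ of a plane, then $G\le0$ there, since
$m$ has no positive zero. So $\max\{G,0\}$ is decreasing on every plane which
has $k=1$ or is of valley type. This gives the last assertion.
\end{proof}

\section{Model surfaces for Toponogov's comparison theorem}

Let $\widetilde M$ be a plane or a 2-sphere of revolution, with vertex
$\tilde o$ and curvature $G$. Let $(M,o)$ be a complete pointed manifold whose
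radial curvature at $o$ is bounded below by $G$. For a surface $M$, this means
that the Gaussian curvature at each point $q$ is at least $G(d(o,q))$. A
\emph{comparison triangle} for a triangle $oxy$ with minimal sides is a
triangle $\tilde o\tilde x\tilde y$ in $\widetilde M$ with minimal sides of the
same lengths.

If every cut locus of $\widetilde M$ lies in the opposite meridian, then each
triangle $oxy$ has a comparison triangle whose angles are no larger than its
own \cite{IMS,ISU,KT,ST2}. Hebda and Ikeda \cite{HI} gave necessary and
sufficient conditions for such a comparison in terms of the pair
$(M,\widetilde M)$. The next theorem shows that, as a condition on the model
alone, the hypothesis on the cut loci cannot be weakened.

\begin{theorem}\label{th:top}
Suppose that some point of $\theta^{-1}(0)\subset\widetilde M$ has a cut point
in $\{0<\theta<\pi\}$. Then there are a smooth 2-sphere $(M,o)$ with radial
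curvature bounded below by $G$, and a triangle with vertex $o$ and minimal
sides in $M$, such that comparison triangles exist and each of them has all
three angles strictly larger.
\end{theorem}

\begin{proof}
Let $x$ be such a point. By symmetry, $C_x$ is not a single point. The
continuity of the cut point in the direction then gives a nondegenerate
continuum in $C_x\cap\{0<\theta<\pi\}$. By (F), it contains a cleave point $y$.
The two minimal geodesics $\gamma^-$, $\gamma^+$ from $x$ to $y$ are graphs
over $\theta\in[0,\theta(y)]$, and they meet only at their ends. Let $\gamma^-$
be the one nearer to $\tilde o$. At both ends, it makes a strictly smaller
angle than $\gamma^+$ with the meridian leading to $\tilde o$.

Extend $\gamma^-$ by a small length $\ve$ to a geodesic $\gamma$, of length $l$
and with endpoint $y_\ve$. Then $d(x,y_\ve)<l$. Let $\Delta$ be the triangular
region bounded by $\gamma$ and the meridians from $\tilde o$ to its ends. Its
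angles are less than $\pi$, so shortest paths in $\Delta$ are geodesics, and
its intrinsic distance from $\tilde o$ is $r$. As $\ve\to0$, shortest paths in
$\Delta$ from $x$ to $y_\ve$ converge to $\gamma^-$. Since $y$ is not conjugate
to $x$ along $\gamma^-$, the geodesic $\gamma$ is the only such path when $\ve$
is small.

The distance between points on two fixed parallels is strictly increasing in
their angular separation on $[0,\pi]$ (see \cite[Section 7.3]{SST}). So, up to
isometry, a triangle in $\widetilde M$ with vertex $\tilde o$ and minimal sides
of lengths $r(x)$, $r(y_\ve)$, $l$ has vertices $\tilde o,x,\tilde y$, where
$\tilde y$ is near $y$, $r(\tilde y)=r(y_\ve)$ and
$\theta(\tilde y)>\theta(y_\ve)$. The length of the geodesic near $\gamma^-$
from $x$ to a point near $y$ has positive derivative in $\theta$, namely its
Clairaut constant. Hence this length exceeds $l$ at $\tilde y$, and the minimal
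side $x\tilde y$ is close to $\gamma^+$. All three angles of this triangle are
therefore strictly larger than those of $\Delta$. Fix $\ve$. By compactness,
these strict inequalities persist when the side lengths and angles of $\Delta$
are changed slightly.

We construct $M$ in three steps, each perturbation being small compared with
the previous one.

First, replace $G$ by $G+\eta$, with $\eta>0$, and $\Delta$ by the nearby
geodesic triangle in the new metric of revolution.

Second, round off the three corners to obtain a disc $\Omega$ with smooth
boundary of nonnegative geodesic curvature. At each corner, insert a short arc
whose geodesic curvature is a multiple of a bump function. Its starting point
and the multiple can be chosen so that it joins the two sides, by the implicit
function theorem applied after rescaling to the Euclidean limit. Choose
interior points $o,x',y'$ of $\Omega$ near the three corners. By convexity, the
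shortest paths in $\Omega$ between these points avoid $\partial\Omega$. They
are close to the sides of $\Delta$. By folding, they are also the only shortest
paths between these points in the double of $\Omega$. On both halves of the
double, the distance from $o$ is uniformly close to $r$.

Third, smooth the double inside a collar of $\partial\Omega$ which avoids these
paths. There the metric is $dt^2+j(|t|,s)^2ds^2$, with $j_t(0,s)\le0$. Thus
\[
-\partial_t^2\,j(|t|,s)\ \ge\ (G(r)+\eta)\,j(|t|,s)
\]
in the sense of distributions. Mollify in $t$ near $t=0$, and interpolate with
the original function by a fixed cutoff in a region where it is smooth. The
resulting smooth metrics converge uniformly to the doubled metric, and their
curvature is eventually at least $G(r)+\eta/2$. Let $M$ be the double with one
of these metrics.

Since $d(o,q)$ is uniformly close to $r(q)$, the curvature of $M$ at $q$ is at
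least $G(d(o,q))$. The minimal geodesics of $M$ between $o,x',y'$ are close to
the shortest paths in $\Omega$, so they lie where the metric was not changed.
Hence the side lengths and angles of the triangle $ox'y'$ are as close as we
wish to those of $\Delta$. This triangle has the required property.
\end{proof}

\begin{remark}
Thus the generalized von Mangoldt surfaces of \cite{TASY} are exactly the
planes of revolution for which Toponogov's comparison theorem holds for all
complete manifolds, compact ones included.
\end{remark}

\begin{thebibliography}{TASY}

\bibitem[AG]{AG} P. Angulo Ardoy and L. Guijarro, Cut and singular loci up to
codimension 3, Ann. Inst. Fourier 61 (2011); arXiv:0806.2229.

\bibitem[ASTY]{ASTY} M. Tanaka, T. Akamatsu, R. Sinclair and M. Yamaguchi, A
new family of latitudinally corrugated two-spheres of revolution with simple
cut locus structure, arXiv:2106.04044.

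\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose Geodesics are
Closed}, Springer, 1978.

\bibitem[CCM]{CCM} H. I. Choi, S. W. Choi and H. P. Moon, Mathematical theory
of medial axis transform, Pacific J. Math. 181 (1997), 57--88.

\bibitem[GS]{GS} H. Gluck and D. Singer, Scattering of geodesic fields I, II,
Ann. of Math. 108 (1978), 347--372; 110 (1979), 205--225.

\bibitem[H]{H} J. J. Hebda, Metric structure of cut loci in surfaces and
Ambrose's problem, J. Differential Geom. 40 (1994), 621--642.

\bibitem[HI]{HI} J. J. Hebda and Y. Ikeda, Necessary and sufficient conditions
for a triangle comparison theorem, arXiv:1806.04633.

\bibitem[IMS]{IMS} Y. Itokawa, Y. Machigashira and K. Shiohama, Generalized
Toponogov's theorem for manifolds with radial curvature bounded below, Contemp.
Math. 332 (2003), 121--130.

\bibitem[ISU]{ISU} N. Innami, K. Shiohama and Y. Uneme, The
Alexandrov--Toponogov comparison theorem for radial curvature, arXiv:1302.4500.

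\bibitem[IT]{IT} J. Itoh and M. Tanaka, The dimension of a cut locus on a
smooth Riemannian manifold, Tohoku Math. J. 50 (1998), 571--575.

\bibitem[IV]{IV} J. Itoh and C. V\^{\i}lcu, Every graph is a cut locus, J.
Math. Soc. Japan 67 (2015), 1227--1238.

\bibitem[KT]{KT} K. Kondo and M. Tanaka, Total curvatures of model surfaces
control topology of complete open manifolds with radial curvature bounded
below. II, Trans. Amer. Math. Soc. 362 (2010); arXiv:0901.4019.

\bibitem[My]{My} S. B. Myers, Connections between differential geometry and
topology I, Duke Math. J. 1 (1935), 376--391.

\bibitem[R]{R} M. Ritor\'e, Constant geodesic curvature curves and
isoperimetric domains in rotationally symmetric surfaces, Comm. Anal. Geom. 9
(2001), 1093--1138.

\bibitem[SST]{SST} K. Shiohama, T. Shioya and M. Tanaka, \emph{The Geometry of
Total Curvature on Complete Open Surfaces}, Cambridge Tracts in Math. 159,
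Cambridge University Press, 2003.

\bibitem[ST1]{ST1} R. Sinclair and M. Tanaka, A bound on the number of
endpoints of the cut locus, LMS J. Comput. Math. 9 (2006), 21--39.

\bibitem[ST2]{ST2} R. Sinclair and M. Tanaka, The cut locus of a two-sphere of
revolution and Toponogov's comparison theorem, Tohoku Math. J. 59 (2007),
379--399.

\bibitem[T]{T} M. Tanaka, On the cut loci of a von Mangoldt's surface of
revolution, J. Math. Soc. Japan 44 (1992), 631--641.

\bibitem[TASY]{TASY} M. Tanaka, T. Akamatsu, R. Sinclair and M. Yamaguchi,
Generalized von Mangoldt surfaces of revolution and asymmetric two-spheres of
revolution with simple cut locus structure, arXiv:2202.00853.

\bibitem[We]{We} A. Weinstein, The cut locus and conjugate locus of a
Riemannian manifold, Ann. of Math. 87 (1968), 29--41.

\bibitem[Wh]{Wh} H. Whitney, Differentiable even functions, Duke Math. J. 10
(1943), 159--160.

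\end{thebibliography}

\end{document}
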